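# The center of SL₂ tilting modules from one Frobenius step

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Tubbenhauer and Wedrich describing the center of the category of tilting modules for $\mathrm{SL}_2$ in characteristic $p$. We show that the center of a regular block is a square-zero extension of the ground field by the center of the whole category. The theorem follows by induction, with explicit generators. The proof is the same for all primes and uses neither diagrams nor a presentation of the category.

## 1. Introduction

Let $K$ be an algebraically closed field of characteristic $p\ge 2$, let $G=\mathrm{SL}_2$ over $K$, and let $\mathcal T$ be the category of finite-dimensional tilting $G$-modules. For $v\geq 1$, write $T_v$ for the indecomposable tilting module of highest weight $v-1$. The *center* $Z(\mathcal C)$ of a $K$-linear category $\mathcal C$ is the algebra of natural endomorphisms $z=(z_X)$ of its identity functor.

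Following [TW2], an *eve* is an integer $e=ap^r$ with $1\le a<p$ and $r\ge0$. Put
$$B(e)=\{v\ge 1 : v\equiv \pm e \pmod{2p^{r+1}}\}.$$
These sets partition the positive integers, and $B(pe)=pB(e)$. Let $\mathcal B_e\subset\mathcal T$ be the full subcategory of direct sums of the $T_v$ with $v\in B(e)$.

For a set $I$, let $A(I)$ be the algebra of formal, possibly infinite, sums
$$c+\sum_{v\in I}c_vX_v\qquad(c,c_v\in K),\qquad\text{with } X_vX_w=0\text{ for all }v,w\in I.$$
This is the completed form of $K[X_v\mid v\in I]/\langle X_vX_w\rangle$.

**Theorem 1** (Tubbenhauer–Wedrich). *We have $Z(\mathcal T)=\prod_{e}Z(\mathcal B_e)$, the product over all eves. For each eve $e$ there is an isomorphism of $K$-algebras*
$$A\big(B(e)\setminus\{e\}\big)\xrightarrow{\ \sim\ } Z(\mathcal B_e).$$

Our isomorphism sends $X_v$ to the element $z_v$ given by formula (4) below.

**On the form of the statement.** In [TW2] the answer is printed as $K[X_v]/\langle X_vX_w\rangle$, for a block in §4.2 and for all of $\mathcal T$ in the introduction. It has to be read as in Theorem 1, for two reasons.

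- It holds block by block. The printed ring is local, whereas $Z(\mathcal T)$ contains the block idempotents.
- Infinite sums must be allowed, as they are in the completed algebra in which [TW2] works.

The uncompleted ring is the subalgebra of finite sums.

**Previous work.** The only earlier proof I know is that of [TW2]. It starts from the presentation of $\mathcal T$ by a quiver with six families of relations, established in [TW1] by calculations with $p$-Jones–Wenzl projectors. It then transports loops along the arrows of the quiver, by a case analysis on $p$-adic digits. In [TW2, §4.3] the authors suggest that the central elements can be described through Donkin's tensor product formula. They ask for a proof, independent of the presentation, that such elements are central and span the center.

Recursion through the Frobenius twist is a classical method in this subject [D, DH]. Miemietz and Turner describe blocks for $\mathrm{GL}_2$ by a recursive construction with trivial extensions [MT1]. For $p>2$ they compute the Hochschild cohomology of the Ringel self-dual blocks of polynomial representations [MT2]. We use no result of [TW1, TW2, MT1, MT2].

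**What is new.** We give a proof of the kind asked for in [TW2, §4.3]. It rests on the following recursion.

**Theorem 2.** *For $1\le e<p$ there is an injective linear map $\iota_e\colon Z(\mathcal T)\to Z(\mathcal B_e)$ such that*
$$Z(\mathcal B_e)=K\cdot 1\ \oplus\ \iota_e\big(Z(\mathcal T)\big),\qquad \iota_e(y)\,\iota_e(y')=0\quad\text{for all }y,y'.$$

The idea is as follows. With one exception, the indecomposables of $\mathcal B_e$ have the form $P\otimes X^F$, where $X\in\mathcal T$ and $P$ has length three. A central element acts on them as $1\otimes x_X+\varepsilon\otimes y_X$, where $\varepsilon^2=0$ and $x,y\in Z(\mathcal T)$. The element $y$ is unconstrained. The element $x$ must commute with tensoring by the natural module, so it is a scalar.

## 2. Classical facts

Modules are finite-dimensional rational $G$-modules. Let $V=T_2$ be the natural module, $G_1$ the first Frobenius kernel, and $X^F$ the Frobenius twist of $X$. We identify $X^F$ with $X$ as a vector space, so that $\operatorname{Hom}_G(X^F,Y^F)=\operatorname{Hom}_G(X,Y)$. Put
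$$P_a=T_{p+a}\qquad(0\le a<p).$$

We use four standard facts.

**(F1)** $\mathcal T$ is closed under tensor products, and $T_v$ is a summand of $V^{\otimes(v-1)}$. The modules $T_1=K,T_2,\dots,T_p$ restrict to pairwise non-isomorphic simple $G_1$-modules. [J, II.3 and II.E]

**(F2)** As a $G_1$-module, $P_a$ is the projective cover and the injective hull of $T_{p-a}$. For $a\ne0$, the $G$-module $P_a$ is uniserial with factors $T_{p-a},\ T_a\otimes V^F,\ T_{p-a}$. [D, §2, Example 1], [DH, Lemma 1.1], [J, II.11]

**(F3)** (Donkin's formula.) $T_{pm+a}\cong P_a\otimes T_m^F$ for $m\ge1$ and $0\le a<p$. [D, Proposition 2.1], [DH, Lemma 1.4]

**(F4)** (Linkage.) $\operatorname{Hom}_G(T_v,T_w)=0$ unless $v\equiv\pm w\pmod{2p}$. [J, II.6]

Call a module *even* or *odd* if all its weights are, and *homogeneous* if it is one of the two. Since the roots are even, every module is the direct sum of an even and an odd submodule, also when $p=2$. Morphisms preserve this decomposition. The module $T_v$ has the parity of $v-1$.

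For modules $M,N$, the group $G_1$ acts trivially on $\operatorname{Hom}_{G_1}(M,N)$. So we can write
$$\operatorname{Hom}_{G_1}(M,N)=H(M,N)^F$$
for a $G$-module $H(M,N)$. Let $\mathrm{ev}\colon M\otimes H(M,N)^F\to N$ be evaluation. As $G_1$ acts trivially on Frobenius twists,
$$\operatorname{Hom}_{G_1}(M\otimes X^F,N\otimes Y^F)=\operatorname{Hom}_K\big(X,H(M,N)\otimes Y\big)^F .$$
Taking $G$-invariants gives a bijection
$$\operatorname{Hom}_G\big(X,H(M,N)\otimes Y\big)\xrightarrow{\ \sim\ }\operatorname{Hom}_G(M\otimes X^F,N\otimes Y^F),\qquad f\mapsto(\mathrm{ev}\otimes1)(1\otimes f).\tag{1}$$

Since $P_0=T_p$ is simple over $G_1$, we have $H(P_0,P_0)=K$. Thus (1) and (F3) give the well-known equivalence $X\mapsto P_0\otimes X^F$ from $\mathcal T$ to the category $\mathcal S$ of direct sums of the $T_{pm}$. It takes $\mathcal B_e$ to $\mathcal B_{pe}$, and it induces an algebra isomorphism
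$$\sigma\colon Z(\mathcal T)\to Z(\mathcal S),\qquad \sigma(y)_{P_0\otimes X^F}=1\otimes y_X .$$
By (F4), $\mathcal T=\mathcal S\oplus\mathcal B_1\oplus\dots\oplus\mathcal B_{p-1}$. Iterating, we get
$$\mathcal T=\bigoplus_{e}\mathcal B_e,\qquad Z(\mathcal T)=\prod_e Z(\mathcal B_e).\tag{2}$$
We regard $Z(\mathcal S)$ and $Z(\mathcal B_e)$ as subspaces of $Z(\mathcal T)$, by extension by zero.

## 3. The recursion

For $1\le a<p$, let $\varepsilon=\varepsilon_a\colon P_a\twoheadrightarrow T_{p-a}\hookrightarrow P_a$ be a head-to-socle $G$-map. By (F2), $\varepsilon\neq0$ and $\varepsilon^2=0$.

**Lemma 3.** *Let $1\le a<p$, and let $X,Y$ be homogeneous modules.*

*(i) If $X,Y$ have the same parity, every $G$-map $P_a\otimes X^F\to P_a\otimes Y^F$ equals $1\otimes f+\varepsilon\otimes g$ for unique $f,g\in\operatorname{Hom}_G(X,Y)$.*

*(ii) There is a $G$-map $d\colon P_a\otimes V^F\to P_{p-a}$, independent of $X,Y$, with the following property. If $X,Y$ have opposite parity, every $G$-map $h\colon P_a\otimes X^F\to P_{p-a}\otimes Y^F$ equals $(d\otimes 1)(1\otimes f)$ for a unique $f\in \operatorname{Hom}_G(X,V\otimes Y)$. Moreover $h(\varepsilon\otimes1)=0=(\varepsilon\otimes 1)h$.*

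*(iii) If $1\le e<p$, every $G$-map between $T_e$ and $P_a\otimes X^F$, in either direction, has zero composite with $\varepsilon\otimes1$.*

*Proof.* Let $1\le b<p$. By (F1) and (F2), $H(P_a,T_b)$ is one-dimensional, hence trivial, if $b=p-a$, and it is zero otherwise. Also $H(P_a,T_b\otimes V^F)=H(P_a,T_b)\otimes V$.

The functor $H(P_a,-)$ is exact, since $P_a$ is projective over $G_1$. Apply it to the three factors of $P_b$. We find that the composition factors of $H(P_a,P_b)$ are

- two copies of $K$ if $b=a$,
- one copy of $V$ if $b=p-a$,

and no others. For $p=2$ both contributions occur together, but they have different parity. So for every $p$, the even part of $H(P_a,P_a)$ has the invariants $1,\varepsilon$ as a basis, and the odd part of $H(P_a,P_{p-a})$ is $V$.

In (1), only the even part of $H$ contributes when $X,Y$ have the same parity, and only the odd part otherwise. This proves (i). It also proves the first assertion of (ii), with $d$ the restriction of $\mathrm{ev}$.

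Composition with $\varepsilon$, on either side, is a nilpotent $G$-endomorphism of $H(P_a,P_{p-a})$. It preserves the odd part $V$, which is simple, so it vanishes there. Thus $d(\varepsilon\otimes 1)=0=\varepsilon d$, which gives the rest of (ii).

By (F2), the image of $\varepsilon$ is the $G_1$-socle of $P_a$, and its kernel is the $G_1$-radical. The socle lies in the radical because $\varepsilon^2=0$. So $\varepsilon$ has zero composite with every $G_1$-map between $P_a$ and a simple $G_1$-module. As a $G_1$-module, $P_a\otimes X^F$ is a direct sum of copies of $P_a$, and (iii) follows. ∎

**Proof of Theorem 2.** For homogeneous $X\in\mathcal T$ put
$$\Phi X=\begin{cases}P_{p-e}\otimes X^F&\text{if $X$ is even,}\\ P_e\otimes X^F&\text{if $X$ is odd.}\end{cases}$$
By (F3), $\Phi T_m\cong T_{\varphi_e(m)}$, where
$$\varphi_e(m)=\begin{cases}pm+p-e&\text{if $m$ is odd,}\\ pm+e&\text{if $m$ is even.}\end{cases}$$
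The numbers $e<\varphi_e(1)<\varphi_e(2)<\cdots$ are exactly the elements of $B(e)$. So an element of $Z(\mathcal B_e)$ is the same as a family of endomorphisms of $T_e$ and of the modules $\Phi X$ that commutes with all maps between these modules.

*Construction of $\iota_e$.* For $y\in Z(\mathcal T)$ define
$$\iota_e(y)_{T_e}=0,\qquad \iota_e(y)_{\Phi X}=\varepsilon\otimes y_X.\tag{3}$$
If $X,Y$ have the same parity, this family commutes with all maps $\Phi X\to\Phi Y$, by Lemma 3(i) and naturality of $y$. For the remaining maps both composites are zero, by Lemma 3(ii) and (iii). Hence $\iota_e(y)$ is central.

The map $\iota_e$ is injective since $\varepsilon\ne0$, and $\iota_e(y)\iota_e(y')=0$ since $\varepsilon^2=0$. In particular, its image meets $K\cdot1$ only in zero.

*There are no other central elements.* Let $z\in Z(\mathcal B_e)$. By Lemma 3(i),
$$z_{\Phi X}=1\otimes x_X+\varepsilon\otimes y_X$$
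for unique $x_X,y_X\in\operatorname{End}_G(X)$. Since $z$ commutes with the maps $1\otimes f$, uniqueness shows that $x_X$ and $y_X$ are natural in $X$. So they define elements $x,y\in Z(\mathcal T)$. After subtracting $\iota_e(y)$ from $z$, we may assume that $z_{\Phi X}=1\otimes x_X$. We must show that $z$ is now a scalar.

The modules $V\otimes X$ and $X$ have opposite parity, so we have the map $d\otimes1\colon\Phi(V\otimes X)\to\Phi X$. As $z$ commutes with it,
$$(d\otimes1)(1\otimes x_{V\otimes X})=(1\otimes x_X)(d\otimes1)=(d\otimes1)(1\otimes 1_V\otimes x_X).$$
The uniqueness in Lemma 3(ii) gives
$$x_{V\otimes X}=1_V\otimes x_X .$$
Let $c$ be the scalar by which $x$ acts on the trivial module. Then $x$ acts as $c$ on every $V^{\otimes n}$, and hence on every tilting module, by (F1). Therefore $z$ acts as $c$ on every $\Phi X$. It also acts as $c$ on $T_e$, which embeds in $P_{p-e}=\Phi K$. ∎

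## 4. Proof of Theorem 1

Every integer $v\geq p$ has exactly one of the forms $pm$ or $\varphi_e(m)$ with $1\le e<p$, and then $m=\lfloor v/p\rfloor<v$. So we can define $z_v\in Z(\mathcal T)$ for all $v\ge1$ recursively by
$$z_e=1_{\mathcal B_e},\qquad z_{pm}=\sigma(z_m),\qquad z_{\varphi_e(m)}=\iota_e(z_m)\qquad(1\le e<p,\ m\ge1).$$
By induction, for every eve $e$ we have $z_e=1_{\mathcal B_e}$, and $z_v\in Z(\mathcal B_e)$ whenever $v\in B(e)$.

**Lemma 4.** *The element $z_v$ vanishes on $T_w$ for $w<v$, and it is nonzero on $T_v$. Any $z\in Z(\mathcal T)$ that vanishes on all $T_w$ with $w<v$ agrees on $T_v$ with a scalar multiple of $z_v$.*

*Proof.* We use induction on $v$. For $v<p$ the claim holds because $T_v$ is simple and $v=\min B(v)$. For $v=pm$ it is the claim for $m$, transported by the equivalence $\mathcal T\simeq\mathcal S$.

Let $v=\varphi_e(m)$. The first assertion follows from (3) and the claim for $m$. For the second, use Theorem 2 to write the restriction of $z$ to $\mathcal B_e$ as $c+\iota_e(y)$. Vanishing on $T_e$ gives $c=0$. Vanishing on $\Phi T_n$ gives $y_{T_n}=0$ for $n<m$. By induction $y$ agrees on $T_m$ with a multiple of $z_m$, and (3) finishes the proof. ∎

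By Lemma 4, an arbitrary sum $\sum_{v\ge1} c_vz_v$ has only finitely many nonzero terms on each object, so it defines a central element. Conversely, every $z\in Z(\mathcal T)$ has a unique such expansion. Indeed, suppose that $z-\sum_{w<v}c_wz_w$ vanishes on $T_1,\dots,T_{v-1}$. By Lemma 4 there is exactly one $c_v$ such that $z-\sum_{w\le v}c_wz_w$ vanishes on $T_1,\dots,T_v$.

Taking the component in one factor of (2), we see that every element of $Z(\mathcal B_e)$ is uniquely of the form
$$c\cdot 1+\sum_{v\in B(e)\setminus\{e\}}c_vz_v .$$
For $e<p$, the sums with $c=0$ lie in the image of $\iota_e$, so the product of any two of them is zero. The same follows for every eve by repeatedly applying the algebra isomorphism $\sigma$. Hence $X_v\mapsto z_v$ is an algebra isomorphism $A(B(e)\setminus\{e\})\to Z(\mathcal B_e)$. Together with (2), this proves Theorem 1. ∎

## 5. Complements

**The generators in closed form.** Put $\varepsilon_0=1_{P_0}$. Let $v=a_0+a_1p+\dots+a_jp^j$ be the $p$-adic expansion of $v$, with $a_j\neq0$. All elements of a set $B(e)$ have the same parity, so the recursion says that $z_{pm+a}$ acts as $\varepsilon_a\otimes (z_m)_{T_n}$ on $T_{pn+a}\cong P_a\otimes T_n^F$ for $n\ge1$, and as zero on all other indecomposables. Consequently $z_v$ vanishes on $T_w$ unless
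$$w=a_0+a_1p+\dots+a_{j-1}p^{j-1}+up^j\qquad\text{with }u\in B(a_j).$$
For such $w$,
$$z_v=\varepsilon_{a_0}\otimes\dots\otimes\varepsilon_{a_{j-1}}\otimes1\quad\text{on}\quad T_w\cong P_{a_0}\otimes P_{a_1}^F\otimes\dots\otimes P_{a_{j-1}}^{F^{j-1}}\otimes T_u^{F^j}.\tag{4}$$
This is a head-to-socle map tensored with an identity, the form proposed in [TW2, §4.3].

**Blocks.** Each $Z(\mathcal B_e)$ is local, so $\mathcal B_e$ does not decompose further. Thus the $\mathcal B_e$ are the blocks of $\mathcal T$, and $B(e)$ is the set denoted $(e)_p$ in [TW2].

**The non-unital Ringel dual.** It is also shown in [TW2, §3.3] that the algebra $\bigoplus_{v,w}\operatorname{Hom}_G(T_v,T_w)$ has zero center. Equivalently, no nonzero $z\in Z(\mathcal T)$ vanishes on all $T_w$ with $w>N$, for any $N$.

To see this, take a counterexample with $N$ minimal. Passing to a nonzero component, we may assume $z=\sigma(y)$ or $z=c\cdot 1_{\mathcal B_e}+\iota_e(y)$ with $e<p$. In the second case $c=0$, since otherwise $z$ would be invertible on all of $\mathcal B_e$. In both cases $y$ is nonzero and vanishes on $T_m$ for all $m>N-1$. This contradicts minimality.

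**Other choices of generators.** By Lemma 4 and a triangular change of variables, $X_v$ may be sent to any element of $Z(\mathcal B_e)$ that vanishes on $T_w$ for $w<v$ and is nonzero on $T_v$. The diagrammatic central elements $\mathrm L_v$ of [TW2] are one such choice, and $\mathrm L_v$ agrees on $T_v$ with a nonzero multiple of $z_v$. We neither need nor claim that the two are proportional on larger modules.
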